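\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}

\begin{document}
\title[$q$-Laguerre polynomials in several variables]
{A Hall type linearization formula for Al-Salam--Chihara
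$q$-Laguerre polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a subtraction-free formula for the linearization coefficients of the
Al-Salam--Chihara $q$-Laguerre polynomials in $m$ variables, which are
Koornwinder polynomials at $t=0$ with a free parameter $y$. The coefficients
enumerate modules for a twisted preprojective algebra of type $D_{m+1}$ over
the field with $1/q$ elements. For $m=1$ we recover the enumeration of
generalized derangements by weak excedances and crossings due to Kasraoui,
Stanton and Zeng. The coefficients are nonnegative in every rank when $1/q$ is a
prime power, and they are nonnegative for all $0<q<1$ if and only if $m\le 2$.
\end{abstract}

\maketitle
{\small\tableofcontents}
\noindent{\bf MR Subject Classifications}: Primary 33D52; Secondary 05A30,
05E05, 16G20.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
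\section{Introduction}

Put $[n]_q=(1-q^n)/(1-q)$, and let $L_n(x)$ be the monic polynomials with
\[
L_{n+1}(x)=(x-y[n+1]_q-[n]_q)L_n(x)-y[n]_q^2L_{n-1}(x).
\]
These rescaled Al-Salam--Chihara polynomials become the simple Laguerre
polynomials at $q=y=1$. Write $\cL$ for their moment functional.

Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $n_1,\dots,n_k$, and let
$\cD(n_1,\dots,n_k)$ be the set of permutations that move every element out of
its block. Kasraoui, Stanton and Zeng \cite{KaSZ} proved that
\begin{equation}\label{eq:KSZ}
\cL(L_{n_1}\cdots L_{n_k})=\sum_{\sigma\in\cD(n_1,\dots,n_k)}
y^{\wex(\sigma)}q^{\cro(\sigma)},
\end{equation}
where $\wex(\sigma)=\#\{i: i\le\sigma(i)\}$ and
\[
\cro(\sigma)=\#\{(i,j): i<j\le\sigma(i)<\sigma(j)\}
+\#\{(i,j): i>j>\sigma(i)>\sigma(j)\}.
\]
The case $q=y=1$ goes back to Even and Gillis \cite{EG}. Formulas of the same
kind had been found for the $q$-Hermite polynomials by Ismail, Stanton and
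Viennot \cite{ISV}, and for the $q$-Charlier polynomials by Anshelevich
\cite{An} (see also \cite{KiSZ}). Later, Hwang, Kim, Oh and Yu \cite{HKOY}
proved \eqref{eq:KSZ} by a sign-reversing involution, and Pan and Zeng
\cite{PZ} studied the polynomials with an integer Laguerre parameter.

All these results are in one variable. In $m$ variables the Askey--Wilson
polynomials are replaced by those of Koornwinder \cite{Ko}, and linearization
contains the decomposition of tensor products for the symplectic and orthogonal
groups. The alcove walk rules of Yip \cite{Yi} and Yamaguchi \cite{Ya} express
linearization coefficients of Macdonald and Koornwinder polynomials as sums of
products of rational functions. Unlike \eqref{eq:KSZ}, they do not exhibit the
sign of the result.

Our aim is to extend \eqref{eq:KSZ} to any number of variables, for the
Koornwinder polynomials at $t=0$ with the same two parameters $q$ and $y$.
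Denote them by $P_\lambda$. For two factors and $1/q$ a prime power, the answer
has the form
\begin{equation}\label{eq:intro}
P_\lambda P_\mu=\sum_{M}\frac{\omega(M)}{|\Aut M|}\,
\langle w(\lambda)\rangle_{\soc M}\,\langle w(\mu)\rangle_{\tp M}\,
P_{\lambda+\mu-\hat v}.
\end{equation}
Here $M$ runs over the modules of an explicit algebra over the field with $1/q$
elements, $\hat v$ records the dimension of $M$, the weight $\omega(M)$ is a
monomial in $q$ and $y^{1/2}$, and the brackets are products of factors $1-q^l$
with $l\ge0$. The main result, Theorem~\ref{thm:main}, allows any number of
factors and gives each of them its own integer Laguerre parameter.

Thus the coefficients are nonnegative whenever $1/q$ is a prime power. We show
that they are nonnegative for all $0<q<1$ if $m\le2$, whereas for each $m\ge3$
one of them equals $(1-q)(1-2q)$. So from three variables on, they cannot be
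written as sums over sets of objects whose weights are products of powers of
$q$ and factors $1-q^l$. This explains why we count over finite fields. In one
variable the objects counted split into classes indexed by generalized
derangements, which gives a new proof of \eqref{eq:KSZ}.

The prototype of \eqref{eq:intro} is Hall's algebra of finite abelian groups
\cite[Chapters II, III]{Mac}. Our method is adapted from the theory of quiver
varieties of Lusztig \cite{Lu} and Nakajima \cite{Na1}. Framings, stability
and the complex in Section~\ref{sec:modules} are twisted forms of Nakajima's.
The double count in Sections~\ref{sec:first} and~\ref{sec:second} is modelled
on the tensor product varieties of Malkin \cite{Mal} and Nakajima \cite{Na2},
and Malkin already viewed the point counts of his multiplicity varieties as
generalized Hall polynomials. For related links between quivers, Weyl modules
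and Hall algebras in simply laced types, see \cite{KN,HL}. The new ingredient
here is to twist the preprojective relations of type $D_{m+1}$ by the symmetry
of the diagram. The resulting algebra is one of the mesh algebras of \cite{Du}.
Its quadratic form is degenerate, and the null direction carries the free
parameter $y$.

Section~\ref{sec:poly} introduces the polynomials and characterizes them by a
recurrence. Section~\ref{sec:modules} describes the objects to be counted. The
linearization formula is established in Section~\ref{sec:lin}, and
Sections~\ref{sec:pos} and~\ref{sec:der} apply it to positivity and to
derangements. Two counting lemmas are proved in Sections~\ref{sec:first}
and~\ref{sec:second}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Al-Salam--Chihara polynomials in several variables}\label{sec:poly}

Fix $m\ge1$. Partitions have at most $m$ parts and are regarded as vectors of
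$\Z^m$, with standard basis $e_1,\dots,e_m$ and standard scalar product
$(\,,)$. Set
\[
\alpha_j=e_j-e_{j+1}\quad(j<m),\qquad \alpha_m=e_m,\qquad
Q_+=\N\alpha_1+\dots+\N\alpha_m,
\]
where $\N=\{0,1,2,\dots\}$. We write $\bar\lambda_j=(\lambda,\alpha_j)$, with the
convention $q^{\bar\lambda_0}=0$. The dominance order is given by
$\mu\le\lambda$ if $\lambda-\mu\in Q_+$.

For $0\le q<1$ and $a,b\in(-1,1)$, let $\cL$ denote integration over the torus
$|z_1|=\dots=|z_m|=1$ against
\[
\Delta(z)=\prod_{i<j}(z_iz_j,z_i/z_j,z_j/z_i,1/(z_iz_j);q)_\infty
\prod_{j}\frac{(z_j^2,z_j^{-2};q)_\infty}{(az_j,a/z_j,bz_j,b/z_j;q)_\infty},
\]
normalized by $\cL(1)=1$. Let $\mathsf m_\lambda$ be the sum of the distinct
monomials obtained from $z^\lambda$ by permuting and inverting variables. The
Al-Salam--Chihara polynomial $P_\lambda=P_\lambda(z;a,b|q)$ is the unique
combination $\mathsf m_\lambda+\sum_{\mu<\lambda}c_\mu\mathsf m_\mu$ that is
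orthogonal to all $\mathsf m_\mu$ with $\mu<\lambda$. It is the Koornwinder
polynomial with parameters $(a,b,0,0)$ and $t=0$. Its coefficients are
rational functions of $q,a,b$, analytic in the above domain.

We shall use the orthogonality relation and the first Pieri formula of the
Koornwinder polynomials \cite{Ko,vD,Sa}; for the case $t=0$ see \cite{vDE}. In
the monic normalization they read
\begin{equation}\label{eq:norm}
\cL(P_\lambda P_\mu)=\delta_{\lambda\mu}\,(ab;q)_{\lambda_m}
\prod_{j=1}^m(q;q)_{\bar\lambda_j}
\end{equation}
and
\begin{multline}\label{eq:pieri}
\sum_{j=1}^m(z_j+z_j^{-1})P_\lambda
=\sum_{j=1}^m(1-q^{\bar\lambda_{j-1}})P_{\lambda+e_j}
+(a+b)q^{\lambda_m}P_\lambda\\
+\sum_{j=1}^{m-1}(1-q^{\bar\lambda_j})P_{\lambda-e_j}
+(1-q^{\lambda_m})(1-abq^{\lambda_m-1})P_{\lambda-e_m}.
\end{multline}
A term whose index is not a partition has coefficient zero.

For $m>1$, the recurrence \eqref{eq:pieri} and the initial value
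$P_\emptyset=1$ do not determine the polynomials. A mild growth condition
repairs this. Call a family of formal series
\[
G_\lambda=z^\lambda\sum_{\beta\in Q_+}g_\beta(\lambda)z^{-\beta},
\]
indexed by partitions, \emph{bounded} if each $g_\beta$ is a bounded function
of $\lambda$.

\begin{prop}\label{prop:unique}
Let $0<q<1$ and $a,b\in(-1,1)$. If a bounded family $(G_\lambda)$ satisfies
\eqref{eq:pieri}, then $G_\lambda=G_\emptyset P_\lambda$ for all $\lambda$.
\end{prop}

\begin{proof}
We first check that $(P_\lambda)$ is bounded. Put
\[
\delta(z)=\prod_{i<j}(1-z_j/z_i)(1-1/(z_iz_j))\prod_j(1-z_j^{-2}).
\]
On the torus $\Delta\ge c|\delta|^2$ for some $c>0$, and the norms
\eqref{eq:norm} are bounded. By Parseval's identity the coefficients of
$\delta P_\lambda$ are uniformly bounded. The series $\delta$ is invertible,
and multiplication by a fixed series supported in $-Q_+$ preserves bounded
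families. So $(P_\lambda)$ is bounded.

Consequently
\[
G_\lambda-G_\emptyset P_\lambda
=z^\lambda\sum_{\beta\in Q_+}h_\beta(\lambda)z^{-\beta}
\]
is a bounded solution of \eqref{eq:pieri} which vanishes at
$\lambda=\emptyset$. Set $h_\beta=0$ for $\beta\notin Q_+$. The lexicographic
order of $\Z^m$ is a well-order on $Q_+$. Suppose that the solution is nonzero,
and take the least $\beta$ with $h_\beta\ne0$. For $1\le l\le m$, extract the
coefficient of $z^{\lambda-\beta+e_l}$ in \eqref{eq:pieri}. By the minimality
of $\beta$, all that remains is
\begin{equation}\label{eq:lead}
\sum_{j=1}^{l}\Bigl((1-q^{\bar\lambda_{j-1}})\,
h_{\beta+e_j-e_l}(\lambda+e_j)-h_{\beta+e_j-e_l}(\lambda)\Bigr)=0.
\end{equation}

Assume that $h_\beta(\lambda)$ depends only on $\lambda_l,\dots,\lambda_m$,
which is no restriction if $l=1$. Fix these parts and average \eqref{eq:lead}
over the partitions with
\[
\lambda_j=\lambda_l+2(l-j)N+t_j,\qquad 0\le t_j<N\qquad(j<l).
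\]
All the powers $q^{\bar\lambda_{j-1}}$ in \eqref{eq:lead} are at most $q^N$.
Apart from these, the term of index $j<l$ telescopes in $t_j$, so its average
is $O(1/N)$. Letting $N\to\infty$ we see that $h_\beta$ does not change when
$\lambda_l$ increases by one. Thus it depends only on
$\lambda_{l+1},\dots,\lambda_m$. By induction $h_\beta$ is constant. As
$h_\beta(\emptyset)=0$, this is a contradiction.
\end{proof}

\begin{defi}
For $r\in\N$, the \emph{$q$-Laguerre polynomials in $m$ variables} are
\begin{equation}\label{eq:deflag}
P^{(r)}_\lambda(z;y)=P_\lambda(z;-y^{-1/2},-q^{r+1}y^{1/2}\,|\,q).
\end{equation}
The parameters lie in the domain of orthogonality when $1<y<q^{-2}$. In general
we regard the coefficients as rational functions of $q$ and $y^{1/2}$.
\end{defi}

The integer $r$ is the Laguerre parameter. For $m=1$, comparing recurrences
gives
\begin{equation}\label{eq:rescale}
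L_n(x)=\Bigl(\frac{\sqrt y}{1-q}\Bigr)^nP^{(0)}_{(n)}(z;y),\qquad
x=\frac{1+y+\sqrt y\,(z+z^{-1})}{1-q}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted preprojective modules}\label{sec:modules}

Unless otherwise stated, from now on $p=1/q$ is a prime power, and vector
spaces are finite dimensional over the field $\F$ with $p$ elements.

Let $I=\{1,\dots,m-1,+,-\}$ be the vertex set of the diagram $D_{m+1}$. Its
edges, written $i\sim j$, form the path $1\sim2\sim\dots\sim m-1$ and join
$m-1$ to both $+$ and $-$. There are no edges if $m=1$. Let $i\mapsto i^*$
exchange $+$ and $-$ and fix the other vertices. For $i\sim j$, put
$\epsilon_{ij}=1$ if $i$ is closer than $j$ to the vertex $1$, and
$\epsilon_{ij}=-1$ otherwise.

Consider a graded space $V=\bigoplus_{i\in I}V_i$ with maps $x_{ij}:V_j\to V_i$
for all ordered pairs $i\sim j$. We always assume that $x$ is \emph{nilpotent},
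that is, all sufficiently long products of these maps vanish. Define
\[
\rho_i(x)=\sum_{j\sim i}\epsilon_{ij}\,x_{i^*j}\,x_{ji}\ :\ V_i\to V_{i^*}.
\]
A subspace is \emph{invariant} if it is graded and preserved by $x$.

\begin{defi}
A \emph{module} is a pair $M=(V,x)$ with $\rho_i(x)=0$ for all $i$. Given a
graded space $W$, a \emph{framed module on $W$} is a quadruple $X=(V,x,f,g)$,
where $f_i:W_i\to V_{i^*}$ and $g_i:V_i\to W_i$ satisfy
\[
\rho_i(x)+f_ig_i=0\qquad(i\in I).
\]
It is \emph{stable} if $\ker g$ contains no nonzero invariant subspace,
\emph{costable} if $\im f$ lies in no proper invariant subspace, and
\emph{regular} if it is both.
\end{defi}

Isomorphisms of framed modules act as the identity on $W$, and all our sums run
over isomorphism classes. Modules are the framed modules on $W=0$. If $\zeta$
is an automorphism of a stable framed module, then $\im(\zeta-1)$ is an
invariant subspace of $\ker g$, so $\zeta=1$.

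We write $v=(\dim V_i)_{i\in I}$ and $w=(\dim W_i)_{i\in I}$, and we set
\[
v\cdot w=\sum_iv_iw_i,\qquad w^*=(w_{i^*})_{i\in I},\qquad
\hat v=\sum_{j<m}v_j\alpha_j+(v_++v_-)\alpha_m .
\]
Computing the products $(\alpha_i,\alpha_j)$ gives
\begin{equation}\label{eq:form}
(\hat u,\hat v)=u\cdot v+u\cdot v^*-\sum_{i\sim j}u_iv_j,
\end{equation}
the last sum being over ordered pairs. The \emph{weight} of a framed module is
\begin{equation}\label{eq:weight}
\omega(X)=y^{(v_+-v_-)/2}\;q^{\,v\cdot w-((\hat v,\hat v)-v_++v_-)/2}.
\end{equation}
The exponent of $q$ is an integer. Taking $w=0$ defines $\omega(M)$ for a
module $M$.

The simple modules are the one-dimensional modules $S_i$, $i\in I$. The socle
of a module is the common kernel of the maps $x_{ij}$, and its top is the
quotient by the sum of their images. We denote their dimension vectors by
$\soc M$ and $\tp M$. For $w,s\in\N^I$ put
\[
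\langle w\rangle_s=\prod_{i\in I}\ \prod_{l=0}^{s_i-1}(1-q^{w_i-l}).
\]
This is the probability that a random graded map from a space of dimension $s$
to a space of dimension $w$ is injective. It vanishes unless $s_i\le w_i$ for
all $i$.

For $\lambda\in\Z^m$ and $r\in\N$, define $w(\lambda,r)\in\Z^I$ by
\[
w_j=\bar\lambda_j\quad(j<m),\qquad w_+=\lambda_m+r,\qquad w_-=\lambda_m,
\]
and write $w(\lambda)=w(\lambda,0)$. Then
\begin{equation}\label{eq:pairing}
v\cdot w(\lambda,r)=(\hat v,\lambda)+rv_+,
\end{equation}
and $w(\lambda,r)\in\N^I$ exactly when $\lambda$ is a partition. In that case
let
\[
\chi_{\lambda,r}(z;y)=\sum_X\omega(X)\,z^{\lambda-\hat v},
\]
summed over the stable framed modules with $f=0$ on a space of dimension
$w=w(\lambda,r)$. Such an $X$ is a module $M$ together with a map $g$ which is
injective on its socle. There are $p^{v\cdot w}\langle w\rangle_{\soc M}$ such
maps, and $\Aut M$ permutes them freely. Hence
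\begin{equation}\label{eq:chi}
\chi_{\lambda,r}(z;y)=\sum_M\frac{\omega(M)}{|\Aut M|}\,
\langle w(\lambda,r)\rangle_{\soc M}\;z^{\lambda-\hat v}.
\end{equation}
For fixed $r$ and $y>0$, this is a bounded family of formal series with leading
terms $z^\lambda$.

We shall need to count extensions. Let $X'$ and $X''$ be framed modules on $W'$
and $W''$. An \emph{extension of $X'$ by $X''$} is a framed module on
$W''\oplus W'$ with $V=V''\oplus V'$ and
\[
x=\begin{pmatrix}x''&\xi\\0&x'\end{pmatrix},\qquad
f=\begin{pmatrix}f''&\varphi\\0&f'\end{pmatrix},\qquad
g=\begin{pmatrix}g''&\gamma\\0&g'\end{pmatrix}.
\]
Two extensions are equivalent if there is an isomorphism between them inducing
the identity on $V''$ and on $V/V''$. The equivalence classes form the middle
cohomology $\Ext(X',X'')$ of the complex
$C^0\xrightarrow{d^0}C^1\xrightarrow{d^1}C^2$, where
\begin{gather*}
C^0=\bigoplus_i\Hom(V'_i,V''_i),\qquad
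C^2=\bigoplus_i\Hom(V'_i,V''_{i^*}),\\
C^1=\bigoplus_{i\sim j}\Hom(V'_j,V''_i)\oplus\bigoplus_i\Hom(W'_i,V''_{i^*})
\oplus\bigoplus_i\Hom(V'_i,W''_i),
\end{gather*}
and
\begin{align*}
d^0\zeta&=(x''\zeta-\zeta x',\ -\zeta f',\ g''\zeta),\\
d^1(\xi,\varphi,\gamma)_i&=\sum_{j\sim i}\epsilon_{ij}
\bigl(x''_{i^*j}\xi_{ji}+\xi_{i^*j}x'_{ji}\bigr)+f''_i\gamma_i+\varphi_ig'_i .
\end{align*}
Indeed, $d^1$ gives the off-diagonal block of $\rho_i(x)+f_ig_i$, and $d^0$
gives the effect of a unipotent change of basis.

\begin{lem}\label{lem:ext}
Assume that $X''$ is stable. If $X'$ is stable or $X''$ is costable, then $d^0$
is injective, $d^1$ is surjective, and
\begin{equation}\label{eq:ext}
\dim\Ext(X',X'')=v'\cdot w''+v''\cdot w'^*-(\hat v',\hat v'').
\end{equation}
\end{lem}

\begin{proof}
If $d^0\zeta=0$, then $\im\zeta$ is an invariant subspace of $\ker g''$, so
$\zeta=0$.

A linear form on $C^2$ can be written as $c\mapsto\sum_i\tr(\eta_ic_i)$ with
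$\eta_i:V''_{i^*}\to V'_i$. Since $\epsilon_{j^*i}=-\epsilon_{ij}$, it vanishes
on $\im d^1$ if and only if
\[
\eta_i\,x''_{i^*j}=x'_{ij^*}\,\eta_{j^*}\quad(i\sim j),\qquad
g'_i\eta_i=0,\qquad \eta_if''_i=0 .
\]
These equations show that $\im\eta$ is an invariant subspace of $\ker g'$, and
that $\ker\eta$ is an invariant subspace containing $\im f''$. Either
hypothesis forces $\eta=0$. Hence $\Ext(X',X'')$ has dimension
$\dim C^1-\dim C^0-\dim C^2$, which is \eqref{eq:ext} by \eqref{eq:form}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization coefficients in several variables}\label{sec:lin}

Let $\lambda^1,\dots,\lambda^k$ be partitions and $r_1,\dots,r_k\in\N$. Put
\[
\lambda=\lambda^1+\dots+\lambda^k,\qquad r=r_1+\dots+r_k,\qquad
y_s=y\,q^{2(r_{s+1}+\dots+r_k)} .
\]
Take graded spaces $W^s$ of dimension $w(\lambda^s,r_s)$, and let
$W^{\le s}=W^1\oplus\dots\oplus W^s$. The space $W=W^{\le k}$ has dimension
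$w(\lambda,r)$.

A framed module on $W$ is \emph{triangular} if, for every $s$, the map $g$
sends the invariant subspace generated by $f(W^{\le s})$ into $W^{\le s-1}$.
Let $\cS$ and $\cR$ be the sets of isomorphism classes of triangular framed
modules on $W$ that are stable and regular, respectively. The set $\cR$ plays
the role of the generalized derangements, the $W^s$ being the blocks. Here is
the main theorem of the paper.

\begin{thm}\label{thm:main}
For each $X\in\cR$ the vector $\lambda-\hat v$ is a partition, and
\begin{equation}\label{eq:main}
\prod_{s=1}^kP^{(r_s)}_{\lambda^s}(z;y_s)
=\sum_{X\in\cR}\omega(X)\,P^{(r)}_{\lambda-\hat v}(z;y).
\end{equation}
In particular, when $r_1=\dots=r_k=0$,
\begin{equation}\label{eq:integral}
\cL\bigl(P^{(0)}_{\lambda^1}(z;y)\cdots P^{(0)}_{\lambda^k}(z;y)\bigr)
=\sum_{X\in\cR,\ \hat v=\lambda}\omega(X).
\end{equation}
\end{thm}

We shall prove the analogue of \eqref{eq:main} for the series
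$\chi_{\lambda,r}$, and then identify these series by means of
Proposition~\ref{prop:unique}. The first step is to enumerate $\cS$ in two
ways.

\begin{lem}\label{lem:first}
We have
\[
\sum_{X\in\cS}\omega(X)\,z^{\lambda-\hat v}
=\prod_{s=1}^k\chi_{\lambda^s,r_s}(z;y_s).
\]
\end{lem}

\begin{lem}\label{lem:second}
For each $X\in\cR$ the vector $\lambda-\hat v$ is a partition, and
\[
\sum_{X\in\cS}\omega(X)\,z^{\lambda-\hat v}
=\sum_{X\in\cR}\omega(X)\,\chi_{\lambda-\hat v,r}(z;y).
\]
\end{lem}

The proofs are given in Sections~\ref{sec:first} and~\ref{sec:second}. The
first assertion of Lemma~\ref{lem:second} shows that $\cR$ is finite. For two
factors the framing can be summed out.

\begin{lem}\label{lem:two}
For partitions $\mu,\nu$ and $r,s\in\N$ we have
\[
\chi_{\mu,r}(z;yq^{2s})\,\chi_{\nu,s}(z;y)
=\sum_M c(M)\,\chi_{\mu+\nu-\hat v,\,r+s}(z;y),
\]
where
\begin{equation}\label{eq:cM}
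c(M)=\frac{q^{s(v_+-v_-)}\,\omega(M)}{|\Aut M|}\,
\langle w(\mu,r)\rangle_{\soc M}\,\langle w(\nu,s)^*\rangle_{\tp M},
\end{equation}
and the sum runs over the modules with $c(M)\ne0$.
\end{lem}

\begin{proof}
Take $k=2$, and write $w^1=w(\mu,r)$ and $w^2=w(\nu,s)$. If $X\in\cR$, then
$f(W^1)=0$ by stability and $g(V)\subseteq W^1$ by costability, so $fg=0$. It
follows that an element of $\cR$ is the same as a module $M$, a map $g$ to
$W^1$ that is injective on the socle, and a map $f$ from $W^2$ that is
surjective onto the top. For a given $M$ there are
\[
p^{\,v\cdot w^1+v\cdot w^{2*}}\,
\langle w^1\rangle_{\soc M}\,\langle w^{2*}\rangle_{\tp M}
\]
such pairs, permuted freely by $\Aut M$. Each has weight
$\omega(M)q^{v\cdot(w^1+w^2)}$, and $v\cdot(w^2-w^{2*})=s(v_+-v_-)$. Now apply
Lemmas~\ref{lem:first} and~\ref{lem:second}.
\end{proof}

\begin{lem}\label{lem:pieri}
The series $\chi_{\lambda,r}(z;y)$ satisfy the recurrence \eqref{eq:pieri} with
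$a=-y^{-1/2}$ and $b=-q^{r+1}y^{1/2}$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:two} with $\mu=\lambda$, $\nu=e_1$ and $s=0$. Let first
$m\ge2$. A module that contributes is generated by one vector $u_1\in V_1$.
Define
\[
u_{j+1}=x_{j+1,j}u_j,\quad u_\pm=x_{\pm,m-1}u_{m-1},\quad
u'_{m-1}=x_{m-1,+}u_+,\quad u'_{j}=x_{j,j+1}u'_{j+1},
\]
where $1\le j\le m-2$. The relations at $1,\dots,m-2$ give successively
$x_{j,j+1}u_{j+1}=0$, and the relation at $m-1$ gives
$x_{m-1,-}u_-=-u'_{m-1}$. The relations at $+$ and $-$ then give
$x_{\pm,m-1}u'_{m-1}=0$. Finally, those at $m-1,\dots,2$ give
$x_{j+1,j}u'_j=0$.

Conversely, these rules define a module $U$ with basis
\[
u_1,\dots,u_{m-1},\ u_+,u_-,\ u'_{m-1},\dots,u'_1 .
\]
Its proper submodules are those generated by one of $u_2,\dots,u_{m-1}$, by
$\{u_+,u_-\}$, by $u_-$, by $u_+$, by one of the $u'_j$, and zero. The quotients
$M$ of $U$ have distinct dimension vectors. So, if $M\neq0$, the group $\Aut M$
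acts simply transitively on the $p^{v_1}(1-q)$ generators of $M$ in $V_1$.
Therefore
\[
c(M)=q^{v_1}\omega(M)\,\langle w(\lambda,r)\rangle_{\soc M}.
\]
Since $v_1=(\hat v,e_1)$, we obtain the following list of quotients.
\[
\begin{array}{|c|c|c|c|}
\hline
e_1-\hat v&\text{socle}&q^{v_1}\omega(M)&\langle w(\lambda,r)\rangle_{\soc M}\\
\hline
e_1&0&1&1\\
e_j\ \ (2\le j\le m)&S_{j-1}&1&1-q^{\bar\lambda_{j-1}}\\
0&S_+&qy^{1/2}&1-q^{\lambda_m+r}\\
0&S_-&y^{-1/2}&1-q^{\lambda_m}\\
-e_m&S_+\oplus S_-&1&(1-q^{\lambda_m})(1-q^{\lambda_m+r})\\
-e_j\ \ (j<m)&S_j&1&1-q^{\bar\lambda_j}\\
\hline
\end{array}
\]
For $m=1$ the modules that contribute are $0$, $S_+$, $S_-$ and
$S_+\oplus S_-$. By \eqref{eq:cM}, $c(M)$ is again the product of the last two
entries in the corresponding row.

Transposing all the maps $x_{ij}$ takes modules to modules. It preserves $v$
and $|\Aut M|$ and exchanges top and socle. Hence \eqref{eq:chi} and the third
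column give
\[
\chi_{e_1,0}(z;y)=\sum_{j=1}^m(z_j+z_j^{-1})+qy^{1/2}+y^{-1/2}.
\]
Substituting this and the table in Lemma~\ref{lem:two} yields \eqref{eq:pieri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pieri} and Proposition~\ref{prop:unique},
\begin{equation}\label{eq:ident}
\chi_{\mu,r}(z;y)=\chi_{\emptyset,r}(z;y)\,P^{(r)}_\mu(z;y)
\end{equation}
for all $\mu$ and $r$, provided $1<y<q^{-2}$. The coefficients of
$\chi_{\mu,r}/\chi_{\emptyset,r}$ are Laurent polynomials in $y^{1/2}$. The same
is therefore true of $P^{(r)}_\mu$, and \eqref{eq:ident} holds for all $y>0$.

Lemmas~\ref{lem:first} and~\ref{lem:second} give
\begin{equation}\label{eq:chiprod}
\prod_s\chi_{\lambda^s,r_s}(z;y_s)
=\sum_{X\in\cR}\omega(X)\,\chi_{\lambda-\hat v,r}(z;y).
\end{equation}
If all the $\lambda^s$ are empty, then $-\hat v$ is a partition only for $v=0$.
Thus $\prod_s\chi_{\emptyset,r_s}(z;y_s)=\chi_{\emptyset,r}(z;y)$. Dividing
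\eqref{eq:chiprod} by this invertible series and using \eqref{eq:ident}, we get
\eqref{eq:main}. Formula \eqref{eq:integral} follows from \eqref{eq:norm}.
\end{proof}

The same division in Lemma~\ref{lem:two} gives the following formula, of which
\eqref{eq:intro} is the case $r=s=0$.

\begin{thm}\label{thm:two}
With $c(M)$ as in \eqref{eq:cM}, we have
\[
P^{(r)}_\mu(z;yq^{2s})\,P^{(s)}_\nu(z;y)
=\sum_Mc(M)\,P^{(r+s)}_{\mu+\nu-\hat v}(z;y).
\]
\end{thm}

\begin{remark}
Since $\chi_{\emptyset,0}=1$, equations \eqref{eq:chi} and \eqref{eq:ident} also
interpret the polynomials themselves:
\[
P^{(0)}_\lambda(z;y)=\sum_M\frac{\omega(M)}{|\Aut M|}\,
\langle w(\lambda)\rangle_{\soc M}\;z^{\lambda-\hat v}.
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity of the linearization coefficients}\label{sec:pos}

In this section $q$ is a real variable. By a \emph{linearization coefficient}
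we mean the coefficient of some $P^{(r)}_\nu(z;y)$ in the left-hand side of
\eqref{eq:main}. It is a rational function of $q$ and $y^{1/2}$. By
Theorem~\ref{thm:main}, for infinitely many $q$ it is a Laurent polynomial in
$y^{1/2}$ with exponents in a fixed finite set. By interpolation it is such a
Laurent polynomial identically. We call it \emph{nonnegative} at a given $q$ if
the coefficient of every power of $y^{1/2}$ is nonnegative.

\begin{thm}\label{thm:pos}\leavevmode
\begin{itemize}
\item[(i)] For every $m$, all linearization coefficients are nonnegative when
$1/q$ is a prime power. Those with $r=0$ are also nonnegative at $q=0$.
\item[(ii)] For $m\le2$, all linearization coefficients are nonnegative for
every $q\in(0,1)$.
\item[(iii)] For $m\ge3$, the coefficient of $P^{(0)}_{(2^{m-3},1,1)}$ in
$\bigl(P^{(0)}_{(1^{m-1})}\bigr)^2$ is $(1-q)(1-2q)$. In particular it is
negative for $1/2<q<1$, whatever the value of $y$.
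\end{itemize}
\end{thm}

\begin{proof}
(i) The first statement is clear from Theorem~\ref{thm:main}. When $r=0$ and
$y>1$, the coefficients are continuous at $q=0$, so the second follows by
letting $p\to\infty$.

(ii) By iteration it suffices to treat two factors. We list the indecomposable
modules. For $m=1$ they are $S_+$ and $S_-$. For $m=2$ the relations are
\[
x_{1+}x_{+1}+x_{1-}x_{-1}=0,\qquad x_{-1}x_{1+}=0,\qquad x_{+1}x_{1-}=0,
\]
and they force all paths of length three to vanish. Writing the layers from top
to socle, the indecomposable projective modules are
\[
U_1=(1\,|\,{+},{-}\,|\,1),\qquad U_+=({+}\,|\,1\,|\,{+}),\qquad
U_-=({-}\,|\,1\,|\,{-}).
\]
Each is isomorphic to its transpose, hence is injective. If some path of length
two acts nontrivially on a module, then one of the $U_i$ embeds in it and splits
off. The remaining indecomposable modules have radical square zero, so they come
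from the separated quiver \cite[Chapter X]{ARS}. This consists of two quivers of
type $A_3$, and we obtain
\[
S_1,\quad S_\pm,\quad (1\,|\,\pm),\quad (\pm\,|\,1),\quad
(1\,|\,{+},{-}),\quad ({+},{-}\,|\,1).
\]

So there are finitely many indecomposable modules. Each is defined over the
prime field, and each of its endomorphisms is a scalar plus a nilpotent map. If
$M$ contains them with multiplicities $n_1,n_2,\dots$, then
\[
|\Aut M|=q^{-\dim\End M}\prod_t(q;q)_{n_t}.
\]
For fixed multiplicities, $\dim\End M$, $\soc M$ and $\tp M$ are the same over
all finite fields of characteristic two. Theorem~\ref{thm:two} thus expresses
the linearization coefficient, for $q=2^{-1},2^{-2},\dots$, as one and the same
finite sum of terms
\[
y^{i/2}q^{j}\,\langle w(\mu,r)\rangle_{\soc M}\,
\langle w(\nu,s)^*\rangle_{\tp M}\Big/\prod_t(q;q)_{n_t}\qquad(i,j\in\Z).
\]
By rationality the expression is valid for all $q\in(0,1)$, where every term is
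nonnegative.

(iii) We may again suppose that $p=1/q$ is a prime power. Write $c=m-1$ and
$o=m-2$. We have $\hat v=\alpha_o+2\alpha_c+2\alpha_m$, that is, $v_o=1$,
$v_c=2$ and $v_++v_-=2$, all other entries being zero. We must count the modules
of these dimensions whose top and socle are both $S_c$.

For $j\in\{o,+,-\}$, the map $x_{jc}$ must be surjective and $x_{cj}$ injective.
So the endomorphism $N_j=x_{cj}x_{jc}$ of $V_c$ has rank $v_j$, and the
relations are equivalent to
\[
N_o=N_++N_-,\qquad N_o^2=N_+N_-=N_-N_+=0 .
\]
The first equation excludes $(v_+,v_-)=(2,0)$ and $(0,2)$, so all three maps
have rank one. From $N_+^2+N_-^2=0$ we get $N_\pm^3=0$. Two nonzero nilpotent
endomorphisms of a plane with zero product are proportional. Hence $N_-=tN_+$
with $t\ne0,-1$, and every such choice gives a module with top and socle $S_c$.

There are $p^2-1$ choices for $N_+$ and $p-2$ for $t$, and each $N_j$ has $p-1$
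factorizations. Dividing by the order of $\prod_i GL(V_i)$, we obtain
\[
\sum_M\frac1{|\Aut M|}
=\frac{(p^2-1)(p-2)(p-1)^3}{(p^2-1)(p^2-p)(p-1)^3}=\frac{p-2}{p(p-1)} .
\]
Here $\omega(M)=p$, and each bracket in \eqref{eq:cM} equals $1-q$. The
coefficient is therefore $(1-q)^2(p-2)/(p-1)=(1-q)(1-2q)$.
\end{proof}

At $q=0$ the polynomials $P^{(0)}_\lambda$ are $P_\lambda(z;-y^{-1/2},0|0)$. By
Weyl's integration formula, $P_\lambda(z;-\kappa,0|0)$ is an irreducible
character of $Sp(2m)$ for $\kappa=0$ and of $SO(2m+1)$ for $\kappa=1$. Part (i),
together with regularity at $\kappa=0$, gives the following.

\begin{cor}
The linearization coefficients of the family $P_\lambda(z;-\kappa,0|0)$ are
polynomials in $\kappa$ with nonnegative coefficients.
\end{cor}

\begin{remark}
For $m\ge3$ we do not know whether nonnegativity holds on the whole interval
$0<q\le1/2$. By part (iii) this interval could not be enlarged. Our method also
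says nothing about $t\ne0$.
\end{remark}

Here is an example with $m=2$, $r=s=0$ and $\mu=\nu=(1,1)$. The top and the
socle of $M$ must embed in $S_+\oplus S_-$, which leaves nine modules.
\[
\begin{array}{|c|c|c|}
\hline
M&\mu+\nu-\hat v&\sum c(M)\\
\hline
0&(2,2)&1\\
S_+,\ \ S_-&(2,1)&(1-q)(qy^{1/2}+y^{-1/2})\\
S_+\oplus S_-&(2)&(1-q)^2\\
U_+,\ \ U_-&(1,1)&(1-q)(q^2y+y^{-1})\\
U_+\oplus S_-,\ \ U_-\oplus S_+&(1)&(1-q)^2(qy^{1/2}+y^{-1/2})\\
U_+\oplus U_-&\emptyset&(1-q)^2\\
\hline
\end{array}
\]
The last row agrees with \eqref{eq:norm}. At $q=0$ and $y=1$ the table becomes
the decomposition $10\otimes10=35+35+14+10+5+1$ for $SO(5)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized derangements revisited}\label{sec:der}

We now derive \eqref{eq:KSZ} from Theorem~\ref{thm:main}. Let $m=1$, $r_s=0$,
$\lambda^s=(n_s)$ and $n=n_1+\dots+n_k$. In a regular framed module $f$ is
surjective and $g$ is injective. So it is determined up to isomorphism by the
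map $\partial=gf$, which sends $W_\pm$ to $W_\mp$, satisfies $\partial^2=0$, and
is otherwise arbitrary. Here $v_+$ is the rank of $\partial$ on $W_-$.
Triangularity means that $\partial W^{\le s}\subseteq W^{\le s-1}$, and
$\hat v=(n)$ means that $\partial$ is exact. By \eqref{eq:integral} and
\eqref{eq:rescale},
\begin{equation}\label{eq:complexes}
\cL(L_{n_1}\cdots L_{n_k})
=(1-q)^{-n}\sum_\partial y^{v_+}q^{\binom n2+v_+},
\end{equation}
summed over the triangular exact $\partial$. Let
\[
\nes(\sigma)=\#\{(i,j): i<j<\sigma(j)<\sigma(i)\}
+\#\{(i,j): i>j>\sigma(j)>\sigma(i)\}
\]
be the number of nestings of a derangement $\sigma$.

\begin{prop}\label{prop:der}
The triangular exact maps $\partial$ are partitioned into classes indexed by
$\sigma\in\cD(n_1,\dots,n_k)$. On the class of $\sigma$ we have
$v_+=\wex(\sigma)$, and this class has
\[
(1-q)^n\,p^{\binom n2+\wex(\sigma)-\cro(\sigma)}
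\]
elements.
\end{prop}

Together with \eqref{eq:complexes}, this proves \eqref{eq:KSZ} for infinitely
many $q$, hence for all $q$.

\begin{proof}
We use Barannikov's pairing \cite{Ba}. Choose bases $b^\pm_1,\dots,b^\pm_n$ of
$W_\pm$ such that the vectors with index in the $s$-th block span $W^s$. We
choose $\partial b^+_l$ and $\partial b^-_l$ for $l=1,\dots,n$ in turn, and pair
some basis vectors along the way. Before step $l$, the vectors of index less
than $l$ span a complex. We maintain a basis of its homology, consisting of
cycles whose terms of largest index are the vectors not yet paired.

The vector $\partial b^\pm_l$ may be any cycle of this complex that lies in
$W_\mp$ and is supported on the blocks preceding that of $l$. All boundaries
satisfy the support condition. If $\partial b_l^\pm$ is a boundary, then
$b^\pm_l$ minus a preimage of it is a new cycle, and $b^\pm_l$ is left unpaired.
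Otherwise we pair $b^\pm_l$ with the unpaired vector $b^\mp_j$ of largest index
whose cycle occurs in the homology class of $\partial b^\pm_l$, and we discard
that cycle. The support condition then says that $j$ is in an earlier block
than $l$.

Let $B$ be the current dimension of the space of boundaries in $W_\mp$. The
first case allows $p^B$ choices. For a given $j$, the second allows
$(p-1)p^{B+A}$ choices, where $A$ is the number of unpaired vectors $b^\mp_i$
with $i<j$.

The map $\partial$ is exact if and only if every vector ends up paired. Put
$\sigma(i)=j$ when $b^+_i$ is paired with $b^-_j$. The permutations so obtained
are exactly those of $\cD(n_1,\dots,n_k)$, and $v_+=\wex(\sigma)$. The pair
$(b^+_i,b^-_{\sigma(i)})$ contributes $n-\max(i,\sigma(i))$ to the total of the
numbers $B$, and the total of the numbers $A$ is $\nes(\sigma)$. Set
\[
h_l=\#\{i:i\le l<\sigma(i)\}=\#\{i:\sigma(i)\le l<i\}.
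\]
Since $\sum_i\max(i,\sigma(i))=\binom{n+1}2+\sum_lh_l$, the class of $\sigma$
has
\[
(p-1)^n\,p^{\binom n2-\sum_lh_l+\nes(\sigma)}
\]
elements. It remains to prove that
\begin{equation}\label{eq:crne}
\cro(\sigma)+\nes(\sigma)=\sum_lh_l-(n-\wex(\sigma)).
\end{equation}

View each $\{i,\sigma(i)\}$ as an arc, and sort the crossings and nestings
according to the larger $l$ of the left ends of their two arcs. This gives
\[
\cro(\sigma)+\nes(\sigma)
=\sum_{l:\ \sigma(l)>l}h_{l-1}+\sum_{l:\ \sigma^{-1}(l)>l}(h_l-1),
\]
where the second sum has $n-\wex(\sigma)$ terms. The index $l$ occurs in both
sums, in one, or in neither, according as $h_l-h_{l-1}$ is $1$, $0$ or $-1$. The
sum of $h_{l-1}$ over the up steps of the path $(h_0,\dots,h_n)$ equals the sum
of $h_l$ over its down steps. This proves \eqref{eq:crne}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:first}}\label{sec:first}

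We argue by induction on $k$. For $k=1$, a stable framed module is triangular
if and only if $f=0$, so the lemma is the definition of $\chi_{\lambda,r}$.

Let $k>1$ and $X\in\cS$. Let $V''$ be the largest invariant subspace of $V$ with
$g(V'')\subseteq W^{\le k-1}$. By triangularity it contains $\im f$. Restriction
to $V''$ gives a stable triangular framed module $X''$ on $W^{\le k-1}$. The
quotient $V/V''$ gives a framed module $X'$ on $W^k\cong W/W^{\le k-1}$ with
$f'=0$, and $X'$ is stable because $V''$ is maximal. Thus $X$ is an extension
of $X'$ by $X''$.

Conversely, let $X'$ and $X''$ have these properties, and let $X$ be any
extension of $X'$ by $X''$. An invariant subspace that $g$ sends into
$W^{\le k-1}$ has zero image in $V'$, as $X'$ is stable. So $V''$ is the largest
such subspace, and $X$ is stable because $X''$ is. Moreover
$\im f\subseteq V''$, so $X$ is triangular.

Neither $X'$ nor $X''$ has a nontrivial automorphism. Hence the elements of
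$\cS$ lying over the pair $(X',X'')$ are in bijection with $\Ext(X',X'')$. By
Lemma~\ref{lem:ext} their number is
\[
p^{\,v'\cdot w''+v''\cdot w'^*-(\hat v',\hat v'')},
\]
and by \eqref{eq:weight} each of them has weight
\[
\omega(X')\,\omega(X'')\,q^{\,v'\cdot w''+v''\cdot w'-(\hat v',\hat v'')}.
\]
Since $w'_+-w'_-=r_k$, their total weight is
$\omega(X')\,\omega(X'')\,q^{r_k(v''_+-v''_-)}$. The last factor amounts to
replacing $y$ by $yq^{2r_k}$ in $\omega(X'')$. Summing over $X'$ gives
$\chi_{\lambda^k,r_k}(z;y)$. By the induction hypothesis, summing over $X''$
gives $\prod_{s<k}\chi_{\lambda^s,r_s}(z;y_s)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:second}}\label{sec:second}

For $X\in\cS$, let $V^0$ be the invariant subspace generated by $\im f$.
Restriction to $V^0$ gives an element $X^0$ of $\cR$, which we call the
\emph{core} of $X$, and $M=V/V^0$ is a module. So $X$ is an extension of $M$ by
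$X^0$. Conversely, every extension of a module by $X^0\in\cR$ is triangular, and
it has core $X^0$ if it is stable.

Fix $X^0\in\cR$, of dimension $v^0$, and put $\nu=\lambda-\hat v^0$. It is enough
to show that $\nu$ is a partition and that
\begin{equation}\label{eq:core}
\sum_{X\in\cS\text{ with core }X^0}\omega(X)\,z^{\lambda-\hat v}
=\omega(X^0)\,\chi_{\nu,r}(z;y).
\end{equation}

For a module $M$ of dimension $u$, put $H(M)=\Ext(M,X^0)$. Since $X^0$ is
regular, Lemma~\ref{lem:ext} applies to every $M$. Together with
\eqref{eq:pairing} it gives
\begin{equation}\label{eq:dimH}
\dim H(M)=u\cdot w(\lambda,r)-(\hat u,\hat v^0)=u\cdot w(\nu,r).
\end{equation}
Taking $M=S_i$, we find that the $i$-th entry of $w(\nu,r)$ is
$\dim H(S_i)\ge0$. Hence $\nu$ is a partition.

The three terms of the complex defining $H(M)$ are exact contravariant functors
of $M$, and the complex has cohomology only in the middle. By the long exact
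sequence, $H$ is an exact functor. In particular, if
$\Sigma=\bigoplus_i\Sigma_i$ is the socle of $M$, the restriction map
\begin{equation}\label{eq:res}
H(M)\longrightarrow H(\Sigma)=\bigoplus_{i\in I}\Hom_\F(\Sigma_i,H(S_i))
\end{equation}
is surjective.

We next determine which classes give stable extensions. By nilpotency, an
extension is unstable if and only if some $V_i$ contains a line killed by $x$
and by $g$. Such a line does not lie in $V^0$, since $X^0$ is stable. It
therefore lifts a line of $\Sigma_i$. A line of $\Sigma_i$ has a lift killed by
$x$ and $g$ exactly when the class of the extension restricts to zero on it.
Consequently an extension is stable if and only if its image under
\eqref{eq:res} is a tuple of injective maps. By \eqref{eq:dimH} and the
surjectivity of \eqref{eq:res}, the number of stable classes in $H(M)$ is
\[
p^{\,u\cdot w(\nu,r)}\,\langle w(\nu,r)\rangle_{\soc M}.
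\]

The elements of $\cS$ with core $X^0$ and quotient $M$ correspond to the orbits
of $\Aut M$ on these classes. The action is free, because an automorphism of
$M$ that fixes a class lifts to an automorphism of the stable extension.
Finally, by \eqref{eq:weight} and \eqref{eq:dimH}, each extension has weight
$\omega(X^0)\,\omega(M)\,q^{u\cdot w(\nu,r)}$. The left-hand side of
\eqref{eq:core} therefore equals
\[
\omega(X^0)\sum_M\frac{\omega(M)}{|\Aut M|}\,
\langle w(\nu,r)\rangle_{\soc M}\;z^{\nu-\hat u},
\]
and \eqref{eq:chi} completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
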